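\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Twisted polygonal central configurations]{A sharp mass threshold for twisted polygonal central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the planar central configurations formed by two concentric regular $n$-gons, $n\geq3$, with masses $m_1$ and $m_2$ at their vertices and a mass $m_0\geq0$ at the centre. Let the polygons be twisted by the angle $\pi/n$ and let $m_1>m_2>0$. We prove that there is a single threshold $\mu_*$ such that there are exactly three configurations if $m_0<\mu_*$, two if $m_0=\mu_*$ and one if $m_0>\mu_*$. For $m_0=0$ this settles the conjectures of Barrab\'es and Cors: if $n\geq4$ there are exactly three twisted configurations for all unequal masses, and if $n\geq5$ exactly one of them is convex. For $m_2=0$ we obtain the exact number of equilibria of a test particle in the field of a Maxwell ring. It is $3n+1$ without central body, and $5n$, $4n$ or $3n$ according as the central mass is below, at or above the threshold.
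\end{abstract}

\maketitle

\section{Introduction}
We study the central configurations of the planar Newtonian problem, that is, the solutions of
\begin{equation}\label{pb}
\sum_{j\neq i}M_j\frac{q_j-q_i}{|q_j-q_i|^3}=-\omega^2q_i\qquad\text{for every }i,
\end{equation}
in which the bodies lie on two concentric regular polygons. Let $n\geq3$ and identify the plane with $\mathbb C$. For $k=1,\dots,n$ we place
\[
\text{a mass $m_1$ at } r_1e^{2\pi ik/n},\qquad \text{a mass $m_2$ at } r_2e^{i(\vartheta+2\pi k/n)},
\]
and we place a mass $m_0$ at the origin. Here $r_1,r_2>0$, and we always assume
\[
m_0\geq0,\qquad m_1\geq m_2\geq0,\qquad m_1>0.
\]
A collision-free solution of \eqref{pb} of this form is called a \emph{crown}. Crowns are counted up to rotations and dilations. If $m_2=0$, the vertices of the second polygon are the equilibria of a test particle in the frame rotating with the first one. This is the \emph{ring problem}, which goes back to Maxwell's model of the rings of Saturn \cite{Ma}.

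The angle $\vartheta$ can only be $0$ or $\pi/n$ modulo $2\pi/n$, see \cite{BE1,BE2,YZ}, and the crown is called \emph{nested} or \emph{twisted} accordingly. Nested crowns are well understood. Moeckel and Sim\'o \cite{MS} proved, for $m_0=0$, that there is exactly one for each ordering of the radii. Their proof uses that the potential of a polygon along a ray through a vertex is a power series with nonnegative coefficients.

Along a ray through the midpoint of a side this positivity fails, and the number of twisted crowns has remained unknown. They were studied, with a central mass, in the thesis of Roberts \cite{Ro}. Sekiguchi \cite{Se} treated the case $m_1=m_2$. Lei and Santoprete \cite{LS} showed that for $n\geq4$ and every mass ratio a bifurcation occurs as $m_0$ varies. For the ring problem, numerical computations show $5n$ equilibria for small $m_0>0$ and $3n$ for large $m_0$, see \cite{K}; existence results are proved in \cite{BE2}.

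The closest work to ours is that of Barrab\'es and Cors \cite{BC}, where $m_0=0$. They find the exact number of twisted crowns for $n=3$, and the lower bound three for $n\geq4$. Their analysis is based on the function
\begin{equation}\label{F}
F(a):=Sa+\sum_{k=1}^n\frac{c_k-a}{(1+a^2-2ac_k)^{3/2}},\qquad
S:=\frac14\sum_{j=1}^{n-1}\frac1{\sin\frac{\pi j}n},\qquad c_k:=\cos\frac{(2k-1)\pi}{n}.
\end{equation}
They conjecture that $F$ has exactly two positive zeros \cite[Conjecture~1]{BC}, and they point out that the same question was left open in \cite{Ro} and \cite{BE2}. They also expect, on numerical grounds, that the number of twisted crowns is exactly three for $n\geq4$, and that for $n\geq5$ the convex ones are exactly those of the central branch \cite[Sections~3.2 and 4]{BC}.

Our first result gives the exact number of twisted crowns for all $n$ and all masses.

\begin{theorem}\label{thm:main}
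Let $n\geq3$. There is a real number $\mu_*=\mu_*(n,m_1,m_2)$, given by \eqref{mustar} and positive whenever $n\geq4$ or $m_2=0$, such that the following holds for every $m_0\geq0$.
\begin{enumerate}[label=(\roman*)]
\item\emph{(\textbf{Unequal masses})} Let $m_1>m_2$. There is exactly one twisted crown with $r_1<r_2$, and there is none with $r_1=r_2$. The number of twisted crowns with $r_1>r_2$ is
\[
2\ \text{ if } m_0<\mu_*,\qquad 1\ \text{ if } m_0=\mu_*,\qquad 0\ \text{ if } m_0>\mu_*,
\]
except when $m_0=m_2=0$, in which case it is $1$.
\item\emph{(\textbf{Equal masses})} Let $m_1=m_2$. Besides the regular $2n$-gon there is, up to exchanging the polygons, exactly one twisted crown if $m_0<\mu_*$, and none if $m_0\geq\mu_*$.
\end{enumerate}
\end{theorem}

Part (ii) is the case of \cite{Se} and is included for completeness. Without central mass we obtain the statements conjectured in \cite{BC}. A crown is called \emph{convex} if its $2n$ points are the vertices of a strictly convex polygon. For a twisted crown this means $c_1<r_2/r_1<1/c_1$.

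\begin{theorem}\label{thm:BC}
Let $m_0=0$.
\begin{enumerate}[label=(\roman*)]
\item For every $n\geq3$ the function $F$ has exactly two positive zeros. They are simple, and they lie on opposite sides of $1$.
\item If $n\geq4$ and $m_1>m_2>0$, there are exactly three twisted crowns. If $n\geq4$ and $m_1=m_2$, there are exactly two up to exchanging the polygons.
\item If $n\geq5$ and $m_2>0$, exactly one twisted crown is convex.
\end{enumerate}
\end{theorem}

Finally, we count the equilibria of the ring problem.

\begin{theorem}\label{thm:ring}
Let $n\geq3$, and consider $n$ unit masses at the vertices of a regular polygon in relative equilibrium around a mass $m_0$. Set $\mu_*:=\mu_*(n,1,0)>0$. The number of equilibria of a test particle in the rotating frame is exactly
\[
3n+1\ \text{ if } m_0=0,\qquad 5n\ \text{ if } 0<m_0<\mu_*,\qquad 4n\ \text{ if } m_0=\mu_*,\qquad 3n\ \text{ if } m_0>\mu_*.
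\]
\end{theorem}

The method comes from a different problem with the same geometry. Rago, Vaira and Wu \cite{RVW} consider an almost critical elliptic equation in a ball, with one bubble at the centre and the others on a regular polygon. They eliminate the weights of the bubbles explicitly, which leaves a function of the radius alone. They then count its critical points, uniformly in a discrete parameter, by proving that a quotient of derivatives is monotone. Their tools are a roots-of-unity filter, which produces sums with positive terms, and the Cauchy--Schwarz inequality for such sums.

We follow this scheme. Eliminating $\omega$ and solving for $m_0$ gives a function $A+\kappa B$ of $t=|\log(r_2/r_1)|$, where the masses of the polygons enter only through $\kappa\in[-1,1]$. The main point is that $B'/A'$ is strictly decreasing wherever it is at least $1$. For twisted polygons the filter gives a power series whose coefficients change sign, so the argument of \cite{RVW} has to be modified. We apply the Cauchy--Schwarz inequality in the \emph{exponent} of the potential, instead of in the index of a series. The sums of even powers of the inverse distances are known in closed form, and they control the odd powers which occur in Newton's law. This works when $t$ is larger than a fixed multiple of $1/n$. For smaller $t$ the two nearest vertices dominate, and we estimate the sums term by term. All the decimal numbers below are values of, or bounds for, explicit elementary expressions.

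Section~\ref{sec:setting} contains the reduction to one variable, and Section~\ref{sec:sums} the basic estimates. The cases $r_1<r_2$ and $r_1>r_2$ are treated in Sections~\ref{sec:inside} and \ref{sec:outside}. The three theorems are proved in Section~\ref{sec:proofs}. Four numerical lemmas are postponed to the Appendix.

\section{Setting and the reduced problem}\label{sec:setting}

\subsection{Setting}
We begin with two known facts, see \cite{BE1,BE2,MS,YZ}. We include the proof because we need them for all admissible masses.

\begin{lemma}\label{lem:nested}
Every crown is nested or twisted. There is exactly one nested crown with $r_1<r_2$. There is exactly one with $r_1>r_2$, unless $m_0=m_2=0$, in which case there is none.
\end{lemma}

\begin{proof}
Let $\Phi(b,\vartheta):=\sum_{k=1}^n|1-be^{i(\vartheta+2\pi k/n)}|^{-1}$, and write $(1-y)^{-1/2}=\sum_l\beta_ly^l$, so that $\beta_l=\frac1\pi\int_0^1\tau^{l-1/2}(1-\tau)^{-1/2}\dd\tau>0$. For $0\leq b<1$ the roots-of-unity filter gives
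\begin{equation}\label{filter}
\Phi(b,\vartheta)=n\!\!\sum_{l\equiv l'\ (\mathrm{mod}\ n)}\!\!\beta_l\beta_{l'}b^{l+l'}e^{i(l-l')\vartheta}
=\frac n\pi\int_0^1\frac{1-q^2}{1-2q\cos n\vartheta+q^2}\,\frac{\dd\tau}{\sqrt{\tau(1-\tau)(1-b^2\tau)}},
\end{equation}
where $q=(b\tau)^n$. For the second equality one inserts the integral for the coefficient with the larger index and sums the series. Hence $\partial_\vartheta\Phi$ is a negative multiple of $\sin n\vartheta$ for $0<b<1$. By Fatou's lemma the same is true for $b=1$, away from collisions. The tangential acceleration of the bodies of the second polygon is a positive multiple of $\partial_\vartheta\Phi(b,\vartheta)$, where $b$ is the ratio of the smaller radius to the larger one. Therefore $\sin n\vartheta=0$. Conversely, if $\sin n\vartheta=0$, all the tangential accelerations vanish by symmetry.

Let now $\vartheta=0$ and $\varphi:=\Phi(\cdot,0)$. Let the inner polygon have radius $b<1$ and masses $m_{\rm in}$, and the outer one radius $1$ and masses $m_{\rm out}$. The two radial equations give the same $\omega^2$ if and only if
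\[
(m_0+m_{\rm in}S)\,b^{-3}=m_0+m_{\rm out}S+m_{\rm in}(b\varphi)'+m_{\rm out}\,\varphi'/b .
\]
By \eqref{filter}, $\varphi$ has nonnegative coefficients and no linear term. So the right-hand side is positive and nondecreasing, and it tends to $+\infty$ as $b\to1$. The left-hand side is strictly decreasing from $+\infty$, unless $m_0=m_{\rm in}=0$, when it vanishes. The claim follows.
\end{proof}

From now on $\vartheta=\pi/n$. For $t\in\mathbb R$ we use the notation
\[
z:=2\cosh t-2,\qquad \delta_k:=2-2c_k,\qquad D_k:=2\cosh t-2c_k=z+\delta_k,
\]
\[
K_p:=\sum_{k=1}^nD_k^{-p/2},\qquad L_p:=\sum_{k=1}^nc_kD_k^{-p/2},\qquad
\fs:=\sinh\frac{3t}2,\qquad \fc:=\cosh\frac{3t}2 .
\]
A prime denotes the derivative with respect to $t$. For $t>0$ we have
\begin{equation}\label{zt}
z'=2\sinh t=\sqrt{z(z+4)},\qquad \fs=\tfrac12\sqrt z\,(z+3),\qquad \fc=\tfrac12\sqrt{z+4}\,(z+1).
\end{equation}
We also set
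\[
d:=2\sin\frac{\pi}{2n}\leq1,\qquad \delta:=d^2=\delta_1=\delta_n .
\]
The indices $k=1,n$ are called \emph{near} and the others \emph{far}. By the triple angle formula,
\begin{equation}\label{far}
\delta_k\geq\delta(3-\delta)^2\geq4\delta\qquad\text{for every far }k .
\end{equation}

\subsection{The reduced function}
Let $t=\log(r_2/r_1)$. The squared distances between the two polygons are $r_1r_2D_k$. Hence the radial equations of the two polygons are
\[
\omega^2(r_1r_2)^{3/2}=(m_0+m_1S)e^{3t/2}+m_2(K_3-e^tL_3)=(m_0+m_2S)e^{-3t/2}+m_1(K_3-e^{-t}L_3).
\]
We eliminate $\omega$ and set
\[
\kappa:=\frac{m_1-m_2}{m_1+m_2}\in[0,1],\qquad \nu:=\frac{2m_0}{m_1+m_2}\geq0,\qquad Q:=K_3-L_3\cosh t-S\fc .
\]
Then the twisted crowns correspond exactly to the solutions $t\in\mathbb R$ of
\begin{equation}\label{red0}
L_3\sinh t+\kappa Q=(S+\nu)\,\fs .
\end{equation}
By Lemma~\ref{lem:Q0} we have $Q(0)>0$, so that $t=0$ is a solution if and only if $m_1=m_2$. For $t>0$ we define
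\begin{equation}\label{f}
A:=\frac{L_3\sinh t}{\fs},\qquad B:=\frac Q{\fs},\qquad f_{\pm\kappa}:=A\pm\kappa B .
\end{equation}
Since $K_3$, $L_3$ and $Q$ are even in $t$, the twisted crowns with $r_1\neq r_2$ correspond to the solutions $t>0$ of
\begin{equation}\label{red}
f_\kappa(t)=S+\nu\quad(r_2=e^tr_1),\qquad\qquad f_{-\kappa}(t)=S+\nu\quad(r_1=e^tr_2).
\end{equation}
The function $A$ is continuous up to $t=0$, and
\begin{equation}\label{limits}
\lim_{t\to0^+}B=+\infty,\qquad \lim_{t\to+\infty}A=0,\qquad \lim_{t\to+\infty}B=-S .
\end{equation}
Comparing with \eqref{F}, we also find
\begin{equation}\label{fF}
f_1-S=-\frac{e^{t/2}F(e^t)}{\fs},\qquad f_{-1}-S=\frac{e^{-t/2}F(e^{-t})}{\fs},\qquad F(1)=-Q(0).
\end{equation}

\section{Sums over the polygon}\label{sec:sums}

\subsection{Preliminary properties}
Note that
\begin{equation}\label{rel}
\partial_zK_p=-\tfrac p2K_{p+2},\qquad \partial_zL_p=-\tfrac p2L_{p+2},\qquad L_p=K_p\cosh t-\tfrac12K_{p-2}.
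\end{equation}

\begin{lemma}\label{lem:CS}
Let $t>0$.
\begin{enumerate}[label=(\roman*)]
\item For $p\geq2$ we have $L_p>0$ and $\displaystyle L_{p+2}\leq\Big(\frac1{z+\delta}+\frac2{p(z+2)}\Big)L_p$.
\item We have
\[
K_2=\frac{n\tanh\frac{nt}2}{2\sinh t},\qquad \frac{K_3}{K_1}\geq\frac{\tanh\frac{nt}2}{2\sinh t},\qquad
\frac{L_5}{L_3}\geq\frac{K_5}{K_3}\geq\frac1{2\sinh t}\Big(\coth t-\frac n{\sinh nt}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $\xi_k:=(z+2)/D_k$, so that $\xi_k-1$ has the sign of $c_k$. Since $\sum_kc_k=0$,
\[
L_p=(z+2)^{-p/2}\sum_kc_k\big(\xi_k^{p/2}-1\big).
\]
All the terms are nonnegative, and the one with $k=1$ is positive. It is therefore enough to show, for $\xi=\xi_k\neq1$, that
\[
\frac{\xi^{p/2+1}-1}{\xi^{p/2}-1}\leq\frac{z+2}{z+\delta}+\frac2p .
\]
If $\xi>1$, the quotient equals $\xi+\frac{\xi-1}{\xi^{p/2}-1}$, which is at most $\xi+\frac2p$ by Bernoulli's inequality, and $\xi\leq\frac{z+2}{z+\delta}$. If $\xi<1$, the quotient is at most $1+\frac2p$ by Cauchy's mean value theorem, and $\delta\leq1$.

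$(ii)$ The logarithmic derivative of the identity $\prod_kD_k=2\cosh nt+2$ gives the formula for $K_2$. Differentiating once more, we obtain
\[
2\sinh t\,\frac{K_4}{K_2}=-\frac{K_2'}{K_2}=\coth t-\frac n{\sinh nt}.
\]
By the Cauchy--Schwarz inequality, $K_p^2\leq K_{p-1}K_{p+1}$. Thus $K_{p+2}/K_p$ is nondecreasing along the integers. In particular $K_3/K_1\geq K_2/K_0=K_2/n$ and $K_5/K_3\geq K_4/K_2$. Finally, by \eqref{rel},
\[
L_5K_3-L_3K_5=\tfrac12(K_1K_5-K_3^2)\geq0.\qedhere
\]
\end{proof}

\subsection{The derivative of the reduced function}
We set
\begin{equation}\label{YZ}
Y:=-\fs^2A',\qquad Z:=-\fs^2B'=\tfrac32\fc\,Q-\fs\,Q',\qquad\text{so that}\qquad f_{\pm\kappa}'=-\frac{Y\pm\kappa Z}{\fs^2}.
\end{equation}
By \eqref{zt}, $A=L_3\sqrt{z+4}/(z+3)$. Hence
\begin{equation}\label{Y}
Y=\frac{z^{3/2}}8\,W,\qquad W:=3(z+3)(z+4)L_5+(z+5)L_3,
\end{equation}
\begin{equation}\label{Wz}
\partial_zW=\tfrac92(z+3)L_5+L_3-\tfrac{15}2(z+3)(z+4)L_7 .
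\end{equation}
To compute $Z$, write $Q=P-S\fc$ with $P=\frac12\sum_k(\delta_k-c_kz)D_k^{-3/2}$. Then
\[
Z=\tfrac14\sqrt{z+4}\,\big[3(z+1)P-2z(z+3)\partial_zP\big]-\tfrac32S .
\]
With $u_k:=z/\delta_k$, this gives $Z=\sum_kZ_k-\frac32S$, where
\begin{equation}\label{Zk}
Z_k=\frac{\sqrt{z+4}}{8\sqrt{\delta_k}}\cdot
\frac{(3+15u_k-6u_k^2)+z\big(\frac32+8u_k-4u_k^2\big)+z^2\big(\frac12+2u_k\big)}{(1+u_k)^{5/2}} .
\end{equation}
Differentiating, we get
\begin{equation}\label{Zz}
\partial_zZ=\frac{z+3}{2\sqrt{z+4}}\sum_k\zeta_k,\qquad \zeta_k:=\frac{R(\delta_k,u_k)}{\delta_k^{3/2}(1+u_k)^{7/2}},
\end{equation}
where
\[
R(y,u):=\Big(\frac52+\frac58y\Big)+\Big(-\frac{23}2+\frac{41}8y+\frac5{16}y^2\Big)u+\Big(1-4y+\frac74y^2\Big)u^2+\Big(\frac{y^2}2-y\Big)u^3 .
\]

\begin{lemma}\label{lem:Y}
For every $t>0$ we have $Y>0$ and $\displaystyle\frac{z\,\partial_zY}{Y}>\frac32-\frac52\cdot\frac z{z+\delta}$.
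\end{lemma}

\begin{proof}
The positivity follows from \eqref{Y} and Lemma~\ref{lem:CS}$(i)$. The same lemma gives
\[
L_7\leq\Big(\frac1{z+\delta}+\frac2{5(z+2)}\Big)L_5,\qquad \frac{L_3}{z+\delta}\geq\frac35L_5 .
\]
Inserting these bounds in \eqref{Wz}, we obtain
\[
\partial_zW+\frac52\cdot\frac W{z+\delta}\geq\Big[(z+3)\Big(\frac92-\frac{3(z+4)}{z+2}\Big)+\frac32(z+5)\Big]L_5\geq3L_5>0,
\]
because $\frac{z+4}{z+2}\leq2$. The claim follows from \eqref{Y}.
\end{proof}

\begin{lemma}\label{lem:Z}
We have $dZ>0.99$ for $0<z\leq\frac35\delta$, and $dZ>0.49$ for $0<z\leq\delta$.
\end{lemma}

\begin{proof}
Let $\phi(u):=(3+15u-6u^2)(1+u)^{-5/2}$. For $\lambda>0$ the function $3+15u-6u^2-\lambda(1+u)^{5/2}$ is concave. Checking the endpoints, we find that $\phi\geq3$ on $[0,\frac35]$ and $\phi\geq2$ on $[0,1]$. If $u_k\leq1$, then \eqref{Zk} gives
\[
Z_k\geq\frac{\phi(u_k)}{4\sqrt{\delta_k}},\qquad\text{while}\qquad Z_k|_{z=0}=\frac3{4\sqrt{\delta_k}} .
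\]
If $z\leq\delta$, then $u_k\leq\frac14$ for every far $k$, by \eqref{far}. Hence $Z\geq Z|_{z=0}$ for $z\leq\frac35\delta$, and $Z\geq Z|_{z=0}-\frac1{2d}$ for $z\leq\delta$. By Lemma~\ref{lem:Q0}, $Z|_{z=0}=\frac32Q(0)>0.99/d$.
\end{proof}

\section{The case \texorpdfstring{$r_1<r_2$}{r1<r2}}\label{sec:inside}

\begin{proposition}\label{prop:inside}
Let $n\geq3$, $0<\kappa\leq1$ and $\nu\geq0$. The equation $f_\kappa=S+\nu$ has exactly one solution $t>0$, and $f_\kappa'<0$ there.
\end{proposition}

\begin{proof}
By \eqref{limits}, $f_\kappa$ tends to $+\infty$ as $t\to0^+$ and to $-\kappa S$ as $t\to+\infty$. So it suffices to prove that $f_\kappa'<0$ at every solution. If $z\leq\delta$, this follows from \eqref{YZ} and Lemmas~\ref{lem:Y} and \ref{lem:Z}.

Let $z\geq\delta$, that is, $t\geq2\arsinh(\sin\frac\pi{2n})$. The function $y\mapsto\arsinh(\sin y)$ is concave on $[0,\frac\pi2]$ and vanishes at $0$. Hence $nt\geq6\arsinh\frac12>2.85$, and consequently $\sinh nt>3nt$. By Lemma~\ref{lem:CS}$(ii)$,
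\[
\big(\log(L_3\sinh t)\big)'=\coth t-3\sinh t\,\frac{L_5}{L_3}\leq\frac12\Big(\frac{3n}{\sinh nt}-\coth t\Big)<\frac12\Big(\frac1t-\coth t\Big)<0 .
\]
Now we write
\[
\fs\,(f_\kappa-S-\nu)=L_3\sinh t\,\Big(1-\kappa\tanh\frac t2\Big)+\kappa\sum_k(1-c_k)D_k^{-3/2}-(S+\nu)\fs-\kappa S\fc .
\]
Each of the four terms on the right has negative derivative. Therefore $f_\kappa'<0$ wherever the left-hand side vanishes.
\end{proof}

\section{The case \texorpdfstring{$r_1>r_2$}{r1>r2}}\label{sec:outside}
This section is devoted to the following result.

\begin{proposition}\label{prop:outside}
Let $n\geq3$ and $0<\kappa\leq1$. The function $f_{-\kappa}$ has exactly one critical point in $(0,+\infty)$, which is a nondegenerate maximum. It increases from $-\infty$ up to this point, and then it decreases to $\kappa S$.
\end{proposition}

By \eqref{YZ}, the critical points are the solutions of $Y=\kappa Z$. Since $Y>0$, they lie in the set where $Z\geq Y>0$. We show that $Z/Y$ has negative derivative on this set.

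\subsection{The range \texorpdfstring{$z\leq\frac32\delta$}{z<=3delta/2}}

\begin{lemma}\label{lem:small}
Let $n\geq3$. If $0<z\leq\frac32\delta$ and $Z>0$, then $\partial_zZ/Z<\partial_zY/Y$.
\end{lemma}

\begin{proof}
Set $u:=z/\delta\in(0,\frac32]$ and $\varrho(u):=\frac{3-2u}{2(1+u)}\geq0$. By Lemma~\ref{lem:Y}, it is enough to prove that
\begin{equation}\label{goal}
z\,\partial_zZ\leq\varrho(u)Z .
\end{equation}

\emph{Step 1: an upper bound for $\partial_zZ$.} Write $R(y,v)=\sum_{j=0}^3R_j(y)v^j$. For $0\leq y\leq4$ we have
\[
R_1\leq\tfrac72R_0,\qquad R_2\leq\tfrac{35}8R_0,\qquad R_3\leq\tfrac{35}{16}R_0 .
\]
Indeed, $R_0$ is affine, the other $R_j$ are convex, and the inequalities hold at $y=0$ and $y=4$. Since $(1+v)^{7/2}$ lies above its cubic Taylor polynomial, $R(y,v)\leq R_0(y)(1+v)^{7/2}$ for all $v\geq0$. By Lemma~\ref{lem:farsum},
\[
d^3\sum_{k\ \rm far}\zeta_k\leq d^3\sum_{k\ \rm far}\Big(\frac52\delta_k^{-3/2}+\frac58\delta_k^{-1/2}\Big)<0.7 .
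\]
For the near terms, note that $R(\cdot,u)$ is convex. Moreover
\[
R(1,u)-R(0,u)=\tfrac58+\tfrac{87}{16}u-\tfrac94u^2-\tfrac12u^3
\]
is positive on $[0,\frac32]$, being concave and positive at the endpoints. As $\delta\leq1$, we get $R(\delta,u)\leq R(1,u)$. Hence, by \eqref{Zz},
\begin{equation}\label{Theta}
d\,z\,\partial_zZ\leq\frac{z+3}{2\sqrt{z+4}}\,u\,\Theta(u),\qquad \Theta(u):=\frac{2R(1,u)}{(1+u)^{7/2}}+0.7=-\frac{g(u)}{(1+u)^{7/2}},
\end{equation}
where
\[
g(u):=u^3+\tfrac52u^2+\tfrac{97}8u-\tfrac{25}4-0.7\,(1+u)^{7/2}.
\]
The function $g$ is concave on $[0,+\infty)$, since its second derivative is $6u+5-\frac{49}8(1+u)^{3/2}<0$. Furthermore
\[
g(0.6)>-1.5,\qquad g(0.8)>0.08,\qquad g(1.5)>3 .
\]
We also note that $\frac{z+3}{2\sqrt{z+4}}<0.9$ for $z\leq1$.

\smallskip
\emph{Step 2: proof of \eqref{goal}.} We distinguish three ranges.

If $0.8\leq u\leq1.5$, then $g>0$ by concavity. So $\partial_zZ<0$, and \eqref{goal} holds.

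If $0.6\leq u\leq0.8$, then $g>-1.5$ by concavity, and $u(1+u)^{-7/2}\leq0.6\cdot1.6^{-7/2}<0.116$. Thus $d\,z\,\partial_zZ<0.16$. On the other hand, Lemma~\ref{lem:Z} gives $\varrho(u)\,dZ>\frac7{18}\cdot0.49>0.19$.

If $0<u\leq0.6$, we use $(1+u)\Theta(u)\leq\max\{6.25-12u,0\}+0.7(1+u)$ to obtain
\[
u(1+u)\Theta(u)+u\leq\max\big\{7.95u-11.3u^2,\ 1.7u+0.7u^2\big\}<\tfrac32 .
\]
This means that $u\Theta(u)<\varrho(u)$. By \eqref{Theta} and Lemma~\ref{lem:Z}, $d\,z\,\partial_zZ<0.9\,\varrho(u)<\varrho(u)\,dZ$.
\end{proof}

\subsection{The range \texorpdfstring{$z\geq\frac32\delta$}{z>=3delta/2}}
For $n\geq4$ there are no critical points in this range. This is where Lemma~\ref{lem:CS}$(ii)$ is essential.

\begin{lemma}\label{lem:large}
If $n\geq4$ and $z\geq\frac32\delta$, then $Y>Z$. If $n=3$, then $Y>Z$ for all large $t$.
\end{lemma}

\begin{proof}
Let $a:=e^t$. Since $A-B=(aL_3-K_3+S\fc)/\fs$, we have
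\begin{equation}\label{YmZ}
Y-Z=\tfrac32S+3\fs\sinh t\,(aL_5-K_5)+\big(\tfrac32\fc-\fs\big)aL_3-\tfrac32\fc K_3 .
\end{equation}
By \eqref{rel} and Lemma~\ref{lem:CS}$(ii)$,
\[
\frac{aL_3}{K_3}=a\Big(\cosh t-\frac{K_1}{2K_3}\Big)\geq a\Big(\cosh t-\sinh t\coth\frac{nt}2\Big)=1-\frac{a^2-1}{a^n-1}.
\]
Similarly, using $a\cosh t-1=a\sinh t$,
\[
\sinh t\,\frac{aL_5-K_5}{K_3}=a\sinh t\Big(\sinh t\,\frac{K_5}{K_3}-\frac12\Big)\geq\frac12\Big(1-\frac{n(a^2-1)}{2\sinh nt}\Big).
\]
Moreover $\frac32\fc-\fs=\frac{\fs}2\cdot\frac{a^3+5}{a^3-1}>0$, and
\[
(a^2-1)\,\frac{a^3+5}{a^3-1}=a^2-1+\frac{6(a+1)}{a^2+a+1}\leq a^2+3 .
\]
Inserting these bounds in \eqref{YmZ}, we find
\[
\frac{2(Y-Z)}{\fs K_3}\geq1-\Gamma+\frac{3S}{\fs K_3},\qquad\text{where}\qquad
\Gamma:=\frac{3n(a^2-1)}{2\sinh nt}+\frac{a^2+3}{a^n-1}.
\]
Finally, $K_3\leq K_2/\sqrt{z+\delta}\leq n/(2\sinh t\sqrt{z+\delta})$. Hence, by \eqref{zt},
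\begin{equation}\label{GL}
\frac{2(Y-Z)}{\fs K_3}\geq1-\Gamma+\Lambda,\qquad\text{where}\qquad \Lambda:=\frac{6S}n\cdot\frac{\sqrt{(z+4)(z+\delta)}}{z+3}.
\end{equation}
For $n\geq4$ and $z\geq\frac32\delta$ the right-hand side is positive by Lemma~\ref{lem:Gamma}. For $n=3$ it is positive for large $t$, because $\Gamma\to0$.
\end{proof}

For $n=3$ critical points may occur in this range, and we use the explicit formulas.

\begin{lemma}\label{lem:three}
Let $n=3$, so that $\delta=1$. If $z\geq\frac32$, then $\partial_zY>0$ and $\partial_zZ<0$.
\end{lemma}

\begin{proof}
Set $y:=3/(z+1)\in(0,\frac65]$. By \eqref{Y} and \eqref{Wz},
\[
\partial_zY=\frac{\sqrt z\,(z+3)}{16}\big[5L_3+18(z+2)L_5-15z(z+4)L_7\big].
\]
Since $L_p=(z+1)^{-p/2}-(z+4)^{-p/2}$, the square bracket equals
\[
8(z+1)^{-3/2}\Big[1-\frac y2+\frac58y^2-\frac{1+2y}{(1+y)^{5/2}}\Big].
\]
This is positive, because $(1+y)^{5/2}\geq1+\frac52y+\frac{15}8y^2$ and
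\[
\Big(1-\frac y2+\frac58y^2\Big)\Big(1+\frac52y+\frac{15}8y^2\Big)=1+2y+\frac54y^2+\frac58y^3+\frac{75}{64}y^4 .
\]
Next, \eqref{Zz} with $(\delta_1,\delta_2,\delta_3)=(1,4,1)$ gives
\[
\sqrt{z+1}\,\sum_k\zeta_k=\frac{1+\frac43y}{(1+y)^{3/2}}-\Big(1-\frac y6+\frac98y^2-\frac58y^3\Big).
\]
For $y\leq\frac65$ the last parenthesis is at least $1-\frac y6+\frac38y^2$. Since $(1+y)^{3/2}\geq1+\frac32y$ and
\[
\Big(1-\frac y6+\frac38y^2\Big)\Big(1+\frac32y\Big)=1+\frac43y+\frac18y^2+\frac9{16}y^3,
\]
we conclude that $\sum_k\zeta_k<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outside}]
Let $t$ be a zero of $Y-\kappa Z$, so that $Z\geq Y>0$. By Lemma~\ref{lem:large}, either $z<\frac32\delta$ or $n=3$. Lemmas~\ref{lem:small} and \ref{lem:three} then give
\[
\partial_z(Y-\kappa Z)=Y\Big(\frac{\partial_zY}Y-\frac{\partial_zZ}Z\Big)>0 .
\]
Thus $Y-\kappa Z$ has positive derivative at each of its zeros, and so it has at most one. It is negative for small $t$, by \eqref{Y} and Lemma~\ref{lem:Z}. It equals $(1-\kappa)Y+\kappa(Y-Z)$, so it is positive for large $t$ by Lemma~\ref{lem:large}. Therefore it has exactly one zero, which is simple. The statement follows from \eqref{YZ} and \eqref{limits}.
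\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
We define the threshold by
\begin{equation}\label{mustar}
\boxed{\ \mu_*:=\frac{m_1+m_2}2\Big(\sup_{t>0}f_{-\kappa}(t)-S\Big).\ }
\end{equation}
Thus $m_0-\mu_*$ has the sign of $S+\nu-\sup f_{-\kappa}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(i)$ Here $\kappa>0$, so $t=0$ does not solve \eqref{red0}. By Proposition~\ref{prop:inside}, the first equation in \eqref{red} has exactly one solution.

Consider the second equation. If $(m_0,m_2)\neq(0,0)$, then $S+\nu>\kappa S$. By Proposition~\ref{prop:outside} there are two, one or no solutions, according as $S+\nu$ is smaller than, equal to or larger than $\max f_{-\kappa}$. If $m_0=m_2=0$, then $S+\nu=S$ is the limit of $f_{-1}$ at infinity. In this case there is exactly one solution, on the increasing branch, and it is simple.

$(ii)$ Here $\kappa=0$. The solution $t=0$ of \eqref{red0} is the regular $2n$-gon. The two equations in \eqref{red} coincide, and they describe the same crowns with the polygons exchanged. By Lemma~\ref{lem:Y}, $f_0=A$ is strictly decreasing, and it tends to $0$. So there is exactly one solution $t>0$ if $S+\nu<\sup A$, and none otherwise.

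It remains to prove that $\mu_*>0$ in the stated cases. If $m_2=0$, then $\max f_{-1}>S$ by Proposition~\ref{prop:outside}. If $n\geq5$, let $t_c:=-\log c_1$. By \eqref{fF} and Lemma~\ref{lem:convex}, $f_1(t_c)>S$ and $f_{-1}(t_c)>S$. Taking convex combinations, we get
\begin{equation}\label{tc}
f_{\pm\kappa}(t_c)>S\qquad\text{for every }\kappa\in[0,1].
\end{equation}
If $n=4$, then $S=0.957\ldots$, and at $z=\frac14$ we have $A=1.046\ldots$ and $Q=-0.185\ldots$. Hence $f_{-\kappa}\geq A>S$ at this point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BC}]
$(i)$ By \eqref{fF}, $F(1)\neq0$, and the zeros of $F$ in $(1,+\infty)$ and in $(0,1)$ correspond to the solutions of $f_1=S$ and of $f_{-1}=S$, respectively. We have just seen that each of these equations has exactly one solution, which is simple.

$(ii)$ This is Theorem~\ref{thm:main} with $m_0=0<\mu_*$.

$(iii)$ A twisted crown is convex if and only if $|\log(r_2/r_1)|<t_c$. Let $m_1>m_2$. By \eqref{tc} and Proposition~\ref{prop:inside}, the solution of $f_\kappa=S$ is larger than $t_c$. By \eqref{tc} and Proposition~\ref{prop:outside}, $t_c$ lies strictly between the two solutions of $f_{-\kappa}=S$. So exactly one of the three crowns is convex. If $m_1=m_2$, the regular $2n$-gon is convex, while the solution of $A=S$ is larger than $t_c$ by \eqref{tc}.
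\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Outside the plane of the polygon the force has a nonzero component towards that plane, so every equilibrium lies in it. The equilibria other than the origin form orbits of $n$ points under the rotation of angle $2\pi/n$. These orbits are exactly the crowns with $m_1=1$ and $m_2=0$.

If $m_0>0$, there are two nested crowns by Lemma~\ref{lem:nested}, and three, two or one twisted crowns by Theorem~\ref{thm:main}. This gives $5n$, $4n$ or $3n$ equilibria. If $m_0=0$, there are one nested crown and two twisted crowns, and the origin is an equilibrium as well. This gives $3n+1$.
\end{proof}

\begin{remark}
Together with Lemma~\ref{lem:nested}, Theorem~\ref{thm:main} counts all the crowns: for $m_1>m_2>0$ there are five, four or three.
\end{remark}

\begin{remark}
By \eqref{mustar}, $\mu_*$ is a supremum of linear functions of $(m_1,m_2)$, and hence it is convex. So for $n=3$ the ratios $m_1/m_2$ for which $\mu_*\leq0$ form an interval. This agrees with the result of \cite{BC}, where the endpoints are found to be approximately $1.00077$ and $35.70$.
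\end{remark}

\appendix
\section{Some technical lemmas}

\begin{lemma}\label{lem:Q0}
For $n\geq3$ we have $Q(0)=\frac12\sum_k\delta_k^{-1/2}-S>0.66/d$.
\end{lemma}

\begin{proof}
The equality follows from $1-c_k=\delta_k/2$, and it can be rewritten as
\[
Q(0)=\frac14\sum_{j=1}^{2n-1}\frac{(-1)^{j-1}}{\sin\frac{\pi j}{2n}} .
\]
We use $\frac\pi{\sin\pi\alpha}=\int_0^1\frac{r^{\alpha-1}+r^{-\alpha}}{1+r}\dd r$, the symmetry $j\mapsto2n-j$ and the substitution $r=y^{2n}$. Summing a geometric series, we obtain
\[
Q(0)=\frac n\pi\int_0^1\frac{1+y^{2n-1}}{(1+y)(1+y^{2n})}\dd y>\frac{n\log2}\pi .
\]
Since $nd\geq3$, we conclude that $d\,Q(0)>\frac3\pi\log2>0.66$.
\end{proof}

\begin{lemma}\label{lem:farsum}
For $n\geq3$ we have $d^3\sum_{k\ \rm far}\big(\frac52\delta_k^{-3/2}+\frac58\delta_k^{-1/2}\big)<0.7$.
\end{lemma}

\begin{proof}
Letting $t\to0$ in the formula for $K_2$, we get $\sum_k\delta_k^{-1}=n^2/4$. Hence $\sum_{k\ \rm far}\delta/\delta_k=n^2\delta/4-2$. By \eqref{far} and $\delta_k\leq4$, the quantity to be estimated is at most
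\[
\Big(\frac{n^2\delta}4-2\Big)\Big(\frac5{2(3-\delta)}+\frac54d\Big).
\]
For $n=3,4,5,6$ this is less than $0.63$, $0.69$, $0.67$, $0.65$, respectively. For $n\geq7$ the first factor is less than $\frac{\pi^2}4-2<0.468$. The second is at most its value at $n=7$, which is less than $1.45$.
\end{proof}

\begin{lemma}\label{lem:Gamma}
Let $n\geq4$ and $z\geq\frac32\delta$. Then the functions $\Gamma$ and $\Lambda$ in \eqref{GL} satisfy $\Gamma<1+\Lambda$.
\end{lemma}

\begin{proof}
The condition on $z$ reads $t\geq t_n:=2\arsinh\big(\sqrt{3/2}\,\sin\frac\pi{2n}\big)$. By concavity, as in Proposition~\ref{prop:inside}, the sequence $nt_n$ is increasing. Moreover $4t_4>3.6$ and $8t_8>3.78$.

The function $\Gamma$ is decreasing for $t\geq3.6/n$. This is clear for its second term, and the logarithmic derivative of the first term is
\[
1+\coth t-n\coth nt<2+\frac1t-n<0 .
\]
The function $\Lambda$ is increasing, since $\frac1{z+4}+\frac1{z+\delta}>\frac2{z+3}$ by convexity. So for $4\leq n\leq7$ it suffices to check the inequality at $t=t_n$, where we have the following values.
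\[
\begin{array}{c|cccc}
n&4&5&6&7\\ \hline
e^{t_n}&2.4745\ldots&2.0958\ldots&1.8660\ldots&1.7134\ldots\\
S&0.9571\ldots&1.3763\ldots&1.8273\ldots&2.3047\ldots\\
\Gamma&<1.90&<1.45&<1.22&<1.08\\
\Lambda&>0.98&>0.96&>0.92&>0.87
\end{array}
\]
For $n\geq8$ we have
\[
\Gamma(t)\leq\Gamma\Big(\frac{3.78}n\Big)=\frac{3n(e^{7.56/n}-1)}{2\sinh3.78}+\frac{e^{7.56/n}+3}{e^{3.78}-1}.
\]
The right-hand side is decreasing in $n$, and for $n=8$ it is less than $0.862+0.131<1$.
\end{proof}

\begin{lemma}\label{lem:convex}
If $n\geq5$, then $F(c_1)>0>F(1/c_1)$.
\end{lemma}

\begin{proof}
Write $c:=c_1=\cos\frac\pi n$, $s:=\sin\frac\pi n$ and $y_k:=c-c_k\geq0$, and let
\[
E_k:=1+c^2-2cc_k=s^2+2cy_k .
\]

\emph{The sign of $F(c)$.} We have $F(c)=Sc-\sum_{k\ \rm far}y_kE_k^{-3/2}$. For $n=5,6,7$ this equals $0.100\ldots$, $0.243\ldots$, $0.383\ldots$, respectively. Let $n\geq8$. For $k=j+1$ we have $y_k=2\sin\frac{\pi j}n\sin\frac{\pi(j+1)}n$. By $E_k\geq2cy_k$ and the arithmetic--geometric mean inequality,
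\[
\sum_{k\ \rm far}y_kE_k^{-3/2}\leq\frac1{8c^{3/2}}\sum_{j=1}^{n-2}\Big(\frac1{\sin\frac{\pi j}n}+\frac1{\sin\frac{\pi(j+1)}n}\Big)=c^{-3/2}\Big(S-\frac1{4s}\Big).
\]
Hence $F(c)>0$ as soon as $4Ss\,(1-c^{5/2})<1$. Now
\[
4Ss\leq2+\frac{n-3}{2c}\leq2+0.542\,(n-3),\qquad 1-c^{5/2}\leq\frac{5\pi^2}{4n^2}.
\]
The product of these two bounds is decreasing in $n$, and it is less than $0.91$ for $n=8$.

\emph{The sign of $F(1/c)$.} We have $cF(1/c)=S-c^3\sum_k(s^2+cy_k)E_k^{-3/2}$. Each near term of the sum equals $1/s\geq1/d$. Each far term is at least $\frac12E_k^{-1/2}\geq\frac12\delta_k^{-1/2}$, because $\delta_k-E_k=(1-c)(1+c-2c_k)\geq0$. By Lemma~\ref{lem:Q0}, the sum is therefore larger than $S+1.66/d$. It remains to check that $(c^{-3}-1)Sd<1.66$. We have
\[
Sd\leq\frac{nd}{4s}=\frac n{4\cos\frac\pi{2n}}<0.263\,n .
\]
Since $\cos^{-3}y-1$ is convex on $[0,\frac\pi2)$ and vanishes at $0$, the sequence $n(c^{-3}-1)$ is decreasing. It is less than $4.45$ for $n=5$. Thus $(c^{-3}-1)Sd<1.18$.
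\end{proof}

\end{document}
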